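\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Vol}[2]{\mathrm{Vol}_{#1}(#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Minimal central slices of the regular simplex via the first absolute moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Ambrus and G\'argy\'an that the smallest central hyperplane sections of the regular simplex are exactly those parallel to a facet. The volume of a section is bounded below by the first absolute moment of the corresponding marginal, and this moment is estimated by the Brunn--Minkowski inequality. No Fourier analysis, study of critical points or induction is needed.
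\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Delta_n\subset\R^{n+1}$ be the regular simplex whose vertices are the standard basis vectors $\mbf e_1,\ldots,\mbf e_{n+1}$. Call $\mbf a\in\R^{n+1}$ \emph{admissible} if $\sum_ja_j=0$ and $\sum_ja_j^2=1$. The hyperplane sections of $\Delta_n$ through its centroid are the sets $\Delta_n\cap\mbf a^\perp$ with $\mbf a$ admissible, and we write
\[
V(\mbf a):=\Vol{n-1}{\Delta_n\cap\mbf a^\perp}.
\]
Such a section is parallel to a facet exactly when $\mbf a$ agrees, up to sign and the order of its coordinates, with
\[
\mbf a_{\min}:=\Big(R,-\frac Rn,\ldots,-\frac Rn\Big),\qquad\text{where}\quad R:=\sqrt{\frac n{n+1}}
\]
is the circumradius of $\Delta_n$. We call these vectors \emph{facet normals}. The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}[Ambrus and G\'argy\'an \cite{AG}]\label{th:simplex}
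Every admissible vector $\mbf a\in\R^{n+1}$ satisfies
\[
V(\mbf a)\geq V_{\min}:=\frac{\sqrt{n+1}}{(n-1)!}\Big(\frac n{n+1}\Big)^{n-\frac12},
\]
with equality if and only if $\mbf a$ is a facet normal.
\end{theorem}

\subsection{Terminology and history}

Let $\mbf U=(U_1,\ldots,U_{n+1})$ be a uniform random point of $\Delta_n$, and for an admissible $\mbf a$, consider the \emph{marginal} $Y=\ip{\mbf a}{\mbf U}$. As the coordinates of $\mbf U$ are exchangeable,
\begin{equation}\label{eq:moments}
\E Y=0\qquad\text{and}\qquad\E Y^2=\E U_1^2-\E U_1U_2,
\end{equation}
so the second moment does not depend on $\mbf a$. Introduce the sections and caps
\[
S_t=\{\mbf x\in\Delta_n:\ip{\mbf a}{\mbf x}=t\},\qquad C_t=\{\mbf x\in\Delta_n:\ip{\mbf a}{\mbf x}\geq t\}.
\]
Since $\mbf a$ is a unit vector parallel to the affine hull of $\Delta_n$, the density and the tail function of $Y$ are
\[
f(t)=\frac{\Vol{n-1}{S_t}}{\Vol n{\Delta_n}},\qquad T(t)=\P(Y>t)=\frac{\Vol n{C_t}}{\Vol n{\Delta_n}}.
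\]
In particular,
\begin{equation}\label{eq:Vf}
V(\mbf a)=\frac{\sqrt{n+1}}{n!}f(0).
\end{equation}

We mark the objects belonging to $\mbf a_{\min}$ with an asterisk, and set $q=(\frac n{n+1})^n$. In this direction the caps are homothetic to $\Delta_n$, which gives
\begin{equation}\label{eq:star}
T_*(t)=q\Big(1-\frac tR\Big)^n,\qquad f_*(t)=\frac{nq}R\Big(1-\frac tR\Big)^{n-1}\qquad\text{on the range $\Big[-\frac Rn,R\Big]$ of $Y_*$.}
\end{equation}
Hence $V(\mbf a_{\min})=V_{\min}$. Moreover, $\E|Y_*|=2\int_0^RT_*=\frac{2qR}{n+1}$, so that
\begin{equation}\label{eq:star-equality}
f_*(0)=\frac{(n+1)^2}2\,\E|Y_*|.
\end{equation}

The largest central sections were found by Webb~\cite{Webb} in 1996. The statement of Theorem~\ref{th:simplex} goes back to Filliman~\cite{Filli}, who gave no proof. Brzezinski~\cite{Brz} obtained the inequality up to an absolute constant, and Tang~\cite{Tang} up to a factor tending to~$1$, by moving the contour in a Fourier integral. K\"onig~\cite{Konig} showed that $\mbf a_{\min}$ is a local minimiser.

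The theorem was established in 2026 by Ambrus and G\'argy\'an~\cite{AG}, whose paper has a fuller history and contains the only earlier proof known to us. They apply Lagrange multipliers to the Fourier formula for $V$, and show by counting zeros that a critical vector has at most three distinct nonzero coordinates. They then treat two-valued vectors by residues, three-valued vectors by a differential equation, and zero coordinates by induction. The proof below bypasses all of these steps. Accordingly, it says nothing about the other critical sections.

\subsection{Ingredients of the proof}

From now on, $\mbf a$ is admissible and is \emph{not} a facet normal; in particular, $n\geq2$. We have to show that $f(0)>f_*(0)$. The first step, taken in Section~\ref{sec:bound}, extends \eqref{eq:star-equality} to an inequality in every direction.

\begin{proposition}\label{prop:bound}
We have $f(0)\geq\frac{(n+1)^2}2\,\E|Y|$.
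\end{proposition}

The second step, in Section~\ref{sec:comparison}, shows that a small section would force a large first absolute moment.

\begin{proposition}\label{prop:comparison}
If $f(0)\leq f_*(0)$, then $\E|Y|>\E|Y_*|$.
\end{proposition}

The two statements are combined in Section~\ref{sec:completion}. Their proofs rely on two classical facts.

\begin{itemize}
\item[(A)] The functions $f^{1/(n-1)}$ and $T^{1/n}$ are concave on $[\min_ja_j,\max_ja_j]$. This is the Brunn--Minkowski inequality \cite[Theorem~7.1.1]{Schneider}, applied to the sections and to the caps. In particular, $f$ is \emph{unimodal}: first nondecreasing, then nonincreasing.
\item[(B)] The function $f$ is a polynomial between consecutive values of the $a_j$; see \cite{CS}.
\end{itemize}
The two extreme sections are faces of dimension at most $n-2$, so $f$ vanishes at both ends of its support and is continuous on $\R$. By (B), it is therefore Lipschitz. Note also that replacing $\mbf a$ by $-\mbf a$ reflects $f$, and changes neither $f(0)$ nor $|Y|$.

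Several of the ideas have precedents. Tang and Tkocz~\cite{TT} reproved Ball's cube slicing inequality by comparing the volume of a section with a first moment, and proposed the simplex as a further test for such methods. Proposition~\ref{prop:bound} is a comparison of this kind, with a different proof. Melbourne, Roysdon, Tang and Tkocz~\cite{MRTT} used the first absolute moment, Gr\"unbaum's inequality and sign changes to extend Webb's upper bound. The method of sign changes is classical~\cite{KN}. Finally, the function $M$ below occurs, in a different form, in the critical-point equation of~\cite{AG}.

\section{A lower bound for the volume of a section}\label{sec:bound}

We prove Proposition~\ref{prop:bound} by studying the centroid of $S_0$. Its $j$th coordinate turns out to be $M(-a_j)/f(0)$, where
\[
M(s):=\int_0^\infty\frac{f(sr)}{(1+r)^{n+1}}\di r,\qquad s\in\R.
\]

\begin{lemma}[Centroid identities]\label{lem:centroid}
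The numbers $w_j:=M(-a_j)$ satisfy
\[
\sum_jw_j=f(0),\qquad\sum_ja_jw_j=0,\qquad\sum_ja_j^2w_j=\frac{n+1}2\,\E|Y|.
\]
\end{lemma}

\begin{proof}
For $r\geq0$, the homothety $\mbf y\mapsto\frac{\mbf y+r\mbf e_j}{1+r}$ maps $\Delta_n$ onto the part of $\Delta_n$ where $x_j\geq\frac r{1+r}$. It takes $S_{-a_jr}$ and $C_{-a_jr}$ onto the corresponding parts of $S_0$ and $C_0$. Divided by $\Vol n{\Delta_n}$, the volumes of these parts are thus $(1+r)^{-(n-1)}f(-a_jr)$ and $(1+r)^{-n}T(-a_jr)$. Integrating with respect to the level $\frac r{1+r}$, whose derivative is $(1+r)^{-2}$, we get
\begin{align}
\frac1{\Vol n{\Delta_n}}\int_{S_0}x_j\di\mbf x&=\int_0^\infty\frac{f(-a_jr)}{(1+r)^{n+1}}\di r=w_j,\label{eq:section}\\
\frac1{\Vol n{\Delta_n}}\int_{C_0}x_j\di\mbf x&=\int_0^\infty\frac{T(-a_jr)}{(1+r)^{n+2}}\di r=\frac{T(0)+a_jw_j}{n+1},\label{eq:cap}
\end{align}
where the last step is an integration by parts. On $S_0$ we have $\sum_jx_j=1$ and $\sum_ja_jx_j=0$, so \eqref{eq:section} gives the first two identities. For the third, multiply \eqref{eq:cap} by $a_j$ and sum over $j$. The terms containing $T(0)$ cancel, and the left-hand side becomes $\E\max(Y,0)=\frac12\E|Y|$.
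\end{proof}

The next lemma is a simple instance of variation diminishing. Its proof uses the device behind Laguerre's rule of signs~\cite{Polya}, a rule that is also employed in~\cite{AG}.

\begin{lemma}[Unimodality]\label{lem:unimodal}
The function $M$ is unimodal on $\R$.
\end{lemma}

\begin{proof}
Reflecting $f$ reflects $M$, so we may assume that $f$ attains its maximum at some $m\geq0$. Then $f$, and hence $M$, is nondecreasing on $]-\infty,0]$. Since $f$ is Lipschitz and $n\geq2$, the function $M$ is continuous, and for $s>0$ we may differentiate under the integral sign. After substituting $t=sr$, this yields
\[
\frac{(s+m)^{n+1}}{s^{n-1}}M'(s)=\int_0^\infty tf'(t)\Big(\frac{s+m}{s+t}\Big)^{n+1}\di t.
\]
For $t<m$, we have $f'(t)\geq0$ and the fraction decreases in $s$. For $t>m$, we have $f'(t)\leq0$ and the fraction increases in $s$. The integral is therefore nonincreasing in $s$. Thus, once $M'$ is negative, it stays negative.
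\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Put $d_j=w_j-\frac{f(0)}{n+1}$. By Lemma~\ref{lem:centroid}, $\sum_jd_j=\sum_ja_jd_j=0$. In particular, some $d_j$ is nonnegative. Let $\alpha$ and $\beta$ be the smallest and the largest of those $a_j$ for which $d_j\geq0$. By Lemma~\ref{lem:unimodal}, $d_j\geq0$ holds precisely when $a_j\in[\alpha,\beta]$. Consequently,
\[
0\geq\sum_j(a_j-\alpha)(a_j-\beta)d_j=\sum_ja_j^2d_j=\frac{n+1}2\,\E|Y|-\frac{f(0)}{n+1}.\qedhere
\]
\end{proof}

\section{Comparison with a facet normal}\label{sec:comparison}

For Proposition~\ref{prop:comparison}, we need Gr\"unbaum's inequality~\cite{Grunbaum},
\begin{equation}\label{eq:Grunbaum}
\P(Y>0)\geq q\qquad\text{and}\qquad\P(-Y>0)\geq q.
\end{equation}
We recall a well-known short proof. The variable $T(Y)$ is uniform on $[0,1]$ and $\E Y=0$, so (A) and Jensen's inequality give $T(0)^{1/n}\geq\E\big[T(Y)^{1/n}\big]=\frac n{n+1}$. The same applies to $-Y$.

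We compare $|Y|$ and $|Y_*|$ through the difference of their tails,
\[
D(t):=\P(|Y|>t)-\P(|Y_*|>t),\qquad0\leq t<R.
\]

\begin{lemma}[Single crossing]\label{lem:crossing}
Assume that $f(0)\leq f_*(0)$. Then:
\begin{itemize}
\item[i)] $D\geq0$ on $[0,\frac Rn]$;
\item[ii)] if $\frac Rn\leq s<t<R$ and $D(s)<0$, then $D(t)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The origin is an interior point of the support of $f$. By (A), the function $f^{1/(n-1)}$ has a supporting line there, so for some $\lambda\in\R$,
\[
f(t)\leq f(0)(1-\lambda t)_+^{n-1}\leq\frac{nq}R(1-\lambda t)_+^{n-1}\qquad\text{for all }t\in\R,
\]
where $u_+=\max(u,0)$. By reflection, we may assume that $\lambda\geq0$. If $\lambda>0$, integrating over $t>0$ and using \eqref{eq:Grunbaum} gives $q\leq\frac q{R\lambda}$. In any case, $\lambda\leq\frac1R$. The polynomial $p(u)=(1+u)^{n-1}+(1-u)^{n-1}$ has nonnegative coefficients, so for $0\leq t\leq\frac Rn$,
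\[
f(t)+f(-t)\leq\frac{nq}R\,p(\lambda t)\leq\frac{nq}R\,p\Big(\frac tR\Big)=f_*(t)+f_*(-t).
\]
Integration shows that $\P(|Y|\leq t)\leq\P(|Y_*|\leq t)$ in this range, as claimed.

\smallskip
ii) For $0\leq t<R$, let $g_\pm(t)=\P(\pm Y>t)\,(1-\frac tR)^{-n}$. By \eqref{eq:star},
\begin{equation}\label{eq:D}
D(t)=\Big(1-\frac tR\Big)^n\big(g_+(t)+g_-(t)-q\big)\qquad\text{for }\frac Rn\leq t<R.
\end{equation}
Suppose that $D(s)<0$, and put $c=g_+(s)$. Then $c<q\leq g_+(0)$ by \eqref{eq:D} and \eqref{eq:Grunbaum}. The set $\{g_+>c\}$ consists of those $t\in[0,\max_ja_j[$ at which the concave function $T(t)^{1/n}$ exceeds the affine function $c^{1/n}(1-\frac tR)$, so it is an interval. It contains $0$ but not $s$. Hence $g_+(t)\leq g_+(s)$ for all $t\in\,]s,R[$. The same holds for $g_-$, and \eqref{eq:D} gives $D(t)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
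Let $\mbf z$ be the centroid of $\Delta_n$. Then $a_j=\ip{\mbf a}{\mbf e_j-\mbf z}$, and $\mbf e_j-\mbf z$ is $R$ times a facet normal. Since $\mbf a$ is not a facet normal, the Cauchy--Schwarz inequality gives $|Y|\leq\max_j|a_j|<R$. Thus $D$ is negative near $R$.

Let $t_0=\inf\{t:D(t)<0\}$. By Lemma~\ref{lem:crossing}, we have $\frac Rn\leq t_0<R$, with $D\geq0$ on $[0,t_0[$ and $D<0$ on $]t_0,R[$. Moreover, $\int_0^R2tD(t)\di t=\E Y^2-\E Y_*^2=0$ by \eqref{eq:moments}. Therefore,
\[
t_0\big(\E|Y|-\E|Y_*|\big)=t_0\int_0^RD(t)\di t=\int_0^R(t_0-t)D(t)\di t>0.\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{th:simplex}]
By \eqref{eq:Vf}, \eqref{eq:star} and symmetry, every facet normal gives the value $V_{\min}$. Let $\mbf a$ be any other admissible vector, and suppose that $V(\mbf a)\leq V_{\min}$, that is, $f(0)\leq f_*(0)$. Propositions~\ref{prop:bound} and~\ref{prop:comparison}, followed by \eqref{eq:star-equality}, yield
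\[
f(0)\geq\frac{(n+1)^2}2\,\E|Y|>\frac{(n+1)^2}2\,\E|Y_*|=f_*(0),
\]
a contradiction. Hence $V(\mbf a)>V_{\min}$.
\end{proof}

\end{document}
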